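\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title[Linear differential-Mahler equations]{Hypertranscendence of solutions of linear differential-Mahler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

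\begin{document}

\begin{abstract}
Adamczewski, Dreyfus, and Hardouin proved that a Laurent series satisfying a linear Mahler equation is rational or hypertranscendental. We prove the corresponding dichotomy when the coefficients of the equation are arbitrary linear differential operators over $\C(x)$: every Laurent series solution is D-finite or hypertranscendental. This covers all linear divide-and-conquer recurrences in one base with polynomial coefficients. The proof uses no difference Galois theory. It rests on a criterion involving only the rotations $f(\zeta x)$ of a series by roots of unity. The same criterion settles the hypertranscendence problem for infinite chains of linear Mahler systems of bounded size, and for equations with constant coefficients that mix several bases.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

A series is \emph{D-finite} if it satisfies a non-trivial linear differential equation over $\C(x)$, \emph{differentially algebraic} if it satisfies a non-trivial polynomial differential equation over $\C(x)$, and \emph{hypertranscendental} if it is not differentially algebraic. Equations involving the substitution $x\mapsto x^p$ have been a source of hypertranscendental series since the work of Moore \cite{Moo96} and Mahler \cite{Mah30}. First-order equations were studied in \cite{LP77a,Nis84,Ran92}. The parameterized Galois theory of \cite{HS08} then gave access to equations of higher order with large Galois group \cite{DHR18,AS17}. These developments culminated in the theorem of Adamczewski, Dreyfus, and Hardouin \cite{ADH21}: for an integer $p\geq 2$, a Laurent series satisfying a non-trivial \emph{linear Mahler equation}
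\begin{equation}\label{eq:mahler}
a_0(x)f(x)+a_1(x)f(x^p)+\dots+a_r(x)f(x^{p^r})=0,\qquad a_j\in\C(x),
\end{equation}
is rational or hypertranscendental. That a D-finite solution is rational had been shown in \cite{Bez94}, and by another method in \cite{SS19}. For more recent work in neighboring directions, see \cite{CDDM24} on algorithms, \cite{Bre26} on several variables, and \cite{LS26} on the model theory of differential and difference equations.

Write $\sigma(f)=f(x^p)$ and $\partial=x\frac{d}{dx}$. These operators satisfy $\partial\sigma=p\sigma\partial$. This commutation rule led Arreche and Zhang to extend their Mahler discrete residues \cite{AZ22} to the twisted operators $p^\lambda\sigma-1$, which they applied to creative telescoping and to differential relations among solutions of first-order Mahler equations \cite{AZ23}. A telescoping relation involves $\partial$ and $\sigma$ together. The general linear equation in these two operators is the \emph{differential-Mahler equation}
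\begin{equation}\label{eq:mixed}
L_0(f)+L_1(\sigma f)+\dots+L_r(\sigma^r f)=h,\qquad L_j\in\C(x)[\partial]\ \text{not all zero}.
\end{equation}
Such an equation arises whenever the coefficients of $f$ obey a linear divide-and-conquer recurrence with polynomial coefficients, for instance $a_n=a_{n-1}+na_{\lfloor n/2\rfloor}$. The equations \eqref{eq:mahler} correspond to recurrences with constant coefficients.

The Galois-theoretic method does not apply to \eqref{eq:mixed}. The $\C(x)$-span of the series $\partial^i\sigma^jf$ is in general infinite-dimensional, so there is no linear system to which one could attach a Galois group. Our main result, proved in Section~\ref{sec:proof}, is that the dichotomy holds nevertheless.

\begin{thm}\label{thm:main}
Suppose that $f\in\C((x))$ satisfies \eqref{eq:mixed}, where $h\in\C((x))$ is D-finite.
\begin{enumerate}
\item The series $f$ is D-finite or hypertranscendental.
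\item If $h\in\C(x)$, and at least one of $L_0$ and $L_r$ is a non-zero element of $\C(x)$, then $f$ is rational or hypertranscendental.
\end{enumerate}
\end{thm}

Thus, if $f$ is differentially algebraic and not D-finite, then the series $\partial^i\sigma^jf$ for $i,j\geq 0$ are linearly independent over $\C(x)$, even modulo D-finite series. Part~(2) contains the Mahler case of the main theorem of \cite{ADH21}, which is not used in the proof. In part~(1) one cannot replace ``D-finite'' by ``rational'' (Example~\ref{eg:sharp}).

The method also applies to series for which no single functional equation is given. Infinite chains of Mahler equations were introduced into transcendence theory by Loxton and van der Poorten \cite{LP77b}. They govern, for example, all paperfolding sequences, all digitally multiplicative sequences in a fixed or variable base, and all products $\prod_nR_n(x^{p^n})$ of rational functions with $R_n(0)=1$.

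\begin{thm}\label{thm:chains}
Let $r\geq 1$. For each $n\geq 0$ let $p_n\geq 2$ be an integer and let $B_n$ be an $r\times r$ matrix over $\C(x)$. If vectors $\mathbf{f}_n\in\C((x))^r$ satisfy
\[
\mathbf{f}_n(x)=B_n(x)\,\mathbf{f}_{n+1}(x^{p_n})\qquad\text{for all } n\geq 0,
\]
then each entry of $\mathbf{f}_0$ is rational or hypertranscendental.
\end{thm}

No condition is imposed on the degrees or the coefficients of the $B_n$. In Section~\ref{sec:applications} we prove this theorem, together with a result on equations in several bases (Theorem~\ref{thm:bases}).

Our strategy is to replace the functional equation by one of its consequences. A series in $x^N$ is fixed by the $N$ rotations $x\mapsto\zeta x$ with $\zeta^N=1$. Iterating \eqref{eq:mixed}, one finds for $N=p^n$ that the series $\sigma^jf$ are tied to their rotations by linear differential relations of order $O(\log N)$. We show that differentially algebraic series with this property must be D-finite (Theorem~\ref{thm:criterion}). There are two steps. In Section~\ref{sec:criterion} we construct from a putative counterexample a finitely generated differential field on which the rotations act with degree $N^{o(1)}$. In Sections~\ref{sec:neighborhoods} and~\ref{sec:degrees} we show that there is no such field. The reason is that a suitable linear combination of the $N$ rotations behaves, to very high order, like a derivation commuting with $\partial$. That derivation is forced to be close to $\partial$ itself, and so too many derivatives of a generator have small degree.

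Several ingredients are borrowed. The use of a symmetry to remove the singularities and exponential factors of a linear differential equation is modeled on \cite{SS19}. The proof of Lemma~\ref{lem:coordinates} is the non-resonance argument of Poincar\'e and Dulac. The elimination in Lemma~\ref{lem:approximate} is of the kind used in the Siegel--Shidlovskii method \cite{Shi89}. We also use the theorem of Jouanolou \cite{Jou78} and Hrushovski on invariant hypersurfaces, in the form proved in \cite{BLLM17}.

\section{Preliminaries}\label{sec:preliminaries}

In this section we fix notation, introduce a measure of the distance between two tuples of series, and prove two lemmas on linear differential equations.

\subsection{Notation and conventions}

Let $F=\C((x))$, with valuation $\ord$, and let $k$ be the algebraic closure of $\C(x)$ in $F$. The valuation of a vector or matrix is the least valuation of its entries. For a root of unity $\zeta$, the \emph{rotation} $\rho_\zeta$ is the automorphism $f(x)\mapsto f(\zeta x)$ of $F$. It commutes with $\partial$ and preserves $k$. We denote by $\mu_N$ the group of rotations $\rho_\zeta$ with $\zeta^N=1$.

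Let $\cD\subset F$ be the set of D-finite series. It is a $k$-algebra stable under $\partial$, $\sigma$, and the rotations. If $0\neq L\in k[\partial]$ and $L(g)\in\cD$, then $g\in\cD$. A series $g$ is D-finite, or differentially algebraic, if and only if $\sigma g$ is.

All tuples are finite and non-empty. For a tuple $u$ in $F$, let $k\langle u\rangle$ be the differential field that it generates over $k$. If $g\in F$ and $k\langle g\rangle$ has transcendence degree at most $m$ over $k$, then
\begin{equation}\label{eq:generation}
k\langle g\rangle=k(g,\partial g,\dots,\partial^mg),
\end{equation}
as one sees by differentiating the minimal polynomial of the first derivative that is algebraic over the preceding ones. Since $k$ is algebraically closed in $F$, the varieties attached to finitely generated $k$-subalgebras of $F$ are geometrically integral.

\subsection{Defects}

For a tuple $f=(f_a)$ in $F$ and an integer $t\geq 0$, set
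\[
V_t(f):=\cD+\sum_a\sum_{i=0}^tk\,\partial^if_a .
\]

\begin{defn}\label{defn:defect}
Let $f$ and $g$ be tuples in $F$. The \emph{defect} $e(g|f)$ is the least integer $e\geq 0$ such that, for every $t\geq 0$, the image of $V_t(g)$ in $F/V_{t+e}(f)$ has dimension at most $e$ over $k$. It is $\infty$ if there is no such integer. We call $f$ and $g$ \emph{commensurable} if $e(g|f)$ and $e(f|g)$ are both finite.
\end{defn}

\begin{lem}\label{lem:defect}
Let $f$, $g=(g_1,\dots,g_s)$, and $h$ be tuples in $F$, and let $\rho$ be a rotation.
\begin{enumerate}
\item $e(h|f)\leq e(h|g)+e(g|f)$.
\item $e(\rho g|\rho f)=e(g|f)$ and $e(\sigma g|\sigma f)\leq e(g|f)$.
\item If for each $a$ there is $0\neq L_a\in k[\partial]$ of order at most $d$ with $L_a(g_a)\in V_d(f)$, then $e(g|f)\leq sd$.
\item If $e:=e(g|f)<\infty$, then for each $a$ there is $0\neq L_a\in k[\partial]$ of order at most $e$ with $L_a(g_a)\in V_{2e}(f)$.
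\end{enumerate}
\end{lem}

\begin{proof}
(1).~Compose the two inclusions given by the definition.

(2).~We have $V_t(\rho f)=\rho V_t(f)$ and $V_t(\sigma f)=\cD+k\cdot\sigma V_t(f)$.

(3).~Let $W$ be the $k$-span of the $\partial^ig_a$ with $i$ less than the order of $L_a$. Then $\dim W\leq sd$ and $\partial W\subseteq W+V_d(f)$. By induction on $t$ we get $V_t(g)\subseteq W+V_{t+d}(f)$.

(4).~The $e+1$ series $g_a,\dots,\partial^eg_a$ are linearly dependent modulo $V_{2e}(f)$.
\end{proof}

\subsection{Picard--Vessiot fields and rotations}

We use the theory of linear differential equations as presented in \cite{PS03}. Let $\mathbb{U}$ be the universal Picard--Vessiot field of $F$ \cite[\S3.2]{PS03}. It is generated over $F$ by the symbols $x^a$ for $a\in\C$, by $\log x$, and by the exponentials of polynomials in negative fractional powers of $x$. Its constant field is $\C$, every linear differential system over $F$ has a fundamental matrix over $\mathbb{U}$, and every rotation extends to a differential automorphism of $\mathbb{U}$. Let $\cE\subset\mathbb{U}$ be the union of the Picard--Vessiot extensions of $\C(x)$ contained in $\mathbb{U}$. It is a field containing $\cD$.

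\begin{lem}\label{lem:pv}
Let $\Omega$ be a field with $\C(x)\subseteq\Omega\subseteq F$. If $\Omega$ has finite transcendence degree over $\C(x)$ and is stable under infinitely many rotations, then $\Omega\cap\cE\subseteq k$.
\end{lem}

\begin{proof}
Let $g\in\Omega$ belong to the Picard--Vessiot field $E\subset\mathbb{U}$ of a differential module $M$ over $\C(x)$. Let $S$ be the finite set of singular points of $M$ in $\C^\times$. For $b\in\{0,\infty\}$, let $Q_b$ be the $\Q$-span of the exponential factors of $M$ at $b$.

We can choose successively rotations $\rho_1,\rho_2,\dots$ preserving $\Omega$ such that the singular sets in $\C^\times$ of the modules $\rho_jM$ are pairwise disjoint, and such that the sums $\sum_j\rho_jQ_b$ are direct. Indeed, only finitely many rotations are excluded at each stage. This is clear for the singular sets. For the exponential factors, the leading term of a non-zero element of $Q_b$ is $cx^\nu$, with $\nu\neq0$ in a finite set and $c$ in a finitely generated field. If $\rho_\zeta$ sends this element into the sum already constructed, then a determination of $\zeta^\nu$ lies in a fixed finitely generated field. Such a field contains only finitely many roots of unity.

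Since $\Omega$ has finite transcendence degree, some $\rho_jg$ is algebraic over $\C(x,\rho_1g,\dots,\rho_{j-1}g)$. Applying $\rho_j^{-1}$, we see that $g$ is algebraic over the Picard--Vessiot field $E'$ of a module $M'$ with the following properties: it has no singular point in $S$, and the span of its exponential factors at $b$ meets $Q_b$ only in $0$. Restriction identifies $\mathrm{Gal}(EE'/E')$ with $\mathrm{Gal}(E/E\cap E')$, so these two extensions have the same transcendence degree. Hence $g$ is algebraic over $E\cap E'$.

The field $E\cap E'$ is the Picard--Vessiot field of a module $M_0$ that lies in the tensor category generated by $M$ and also in the one generated by $M'$. So $M_0$ is locally trivial at every point of $\C^\times$ and is regular singular at $0$ and $\infty$. By the Riemann--Hilbert correspondence, $M_0$ is given by a system $\partial v=\Lambda v$ with $\Lambda$ constant. Therefore $g$ is algebraic over $\C(x,x^{a_1},\dots,x^{a_l},\log x)$ for some $a_i\in\C$ such that $1,a_1,\dots,a_l$ are linearly independent over $\Q$. The elements $x^{a_1},\dots,x^{a_l},\log x$ are algebraically independent over $F$, and $g\in F$. It follows that $g\in k$.
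\end{proof}

\begin{lem}\label{lem:finite-vectors}
Let $K$ be a differential field with $k\subseteq K\subseteq F$ and $K\cap\cE=k$. Let $J$ be an $m\times m$ matrix over $K$, and let $\nabla:=\partial-J$ act on $K^m$. Let $\cS$ be the sum of all the finite-dimensional $\nabla$-stable $k$-subspaces of $K^m$. Then a $k$-basis of $\cS$ is linearly independent over $K$. In particular, $\dim_k\cS\leq m$.
\end{lem}

\begin{proof}
It suffices to treat a basis $s_1,\dots,s_l$ of one finite-dimensional $\nabla$-stable subspace. Write $\nabla s_j=\sum_iB_{ij}s_i$ with $B_{ij}\in k$. The space $W:=\{c\in K^l\mid\sum c_js_j=0\}$ is stable under $\partial+B$, so $\mathbb{U}\otimes_KW$ has a basis of solutions of $\partial c+Bc=0$. The entries of $B$ lie in a finite extension of $\C(x)$, so these solutions have entries in $\cE$. The basis of $W$ in reduced echelon form therefore has entries in $K\cap\cE=k$. As the $s_j$ are linearly independent over $k$, we get $W=0$.
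\end{proof}

\section{Formal neighborhoods and their rotations}\label{sec:neighborhoods}

Throughout this section and the next, $u$ is a tuple of differentially algebraic series and $K:=k\langle u\rangle$. In this section we assume that $K$ has transcendence degree $m\geq1$ over $k$ and is stable under infinitely many rotations. We embed $K$ in a field of power series in $m+1$ variables, on which $\partial$ and all these rotations act compatibly with one valuation.

\begin{defn}\label{defn:model}
A \emph{model} of $K$ is a $\partial$-stable algebra $A=k[y_1,\dots,y_s]$ with fraction field $K$, given with a list of generators $y$ that includes the entries of $u$. We write $A_{\leq t}$ for the $k$-span of the monomials in $y$ of degree at most $t$.
\end{defn}

Models exist: take generators of the field $K$ and invert a common denominator of their derivatives. Adjoining the inverse of a non-zero element to the list of generators gives another model, and can only enlarge the spaces $A_{\leq t}$.

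Fix a transcendence basis $z=(z_1,\dots,z_m)$ of $K/k$ among the derivatives of the entries of $u$. Let $\partial_i:=\partial/\partial z_i$ be the corresponding $k$-linear derivations of $K$, and write $\partial_z^\alpha:=\partial_1^{\alpha_1}\cdots\partial_m^{\alpha_m}$. Fix a model $A$. After inverting one element, we assume that $A$ is stable under the $\partial_i$.

Fix a monomial order refining the total degree, and take the reduced Gr\"obner basis of the ideal of relations among the $y_j$ over $k$. The standard monomials form a $k$-basis of $A$, and those of degree at most $t$ form a basis of $A_{\leq t}$. The \emph{coordinates} of an element of $A$ are taken in this basis. Choose a finitely generated $\partial$-stable $\C[x]$-algebra $R\subset k$ that contains the coefficients of the Gr\"obner basis, and such that $A_0:=R[y]$ is stable under $\partial$ and the $\partial_i$. The \emph{size} of $a\in A_0$ is the least degree of a polynomial over $\C$ that expresses $a$ in terms of $y$ and a fixed set of generators of $R$.

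All implied constants below depend only on these fixed data, and in a bound $t^{O(1)}$ it is understood that $t\geq2$. The derivations $\partial$ and $\partial_i$ increase size and degree by $O(1)$. An element of size at most $t$ has $\ord\geq-O(t)$. Its coordinates lie in $R$ and have size $t^{O(1)}$, because division by the Gr\"obner basis takes at most one step for each monomial of degree at most $t$.

\subsection{The Taylor map}

Let $X=(X_1,\dots,X_m)$ be indeterminates. The \emph{Taylor map} is the $k$-algebra homomorphism
\[
\tau:K\longrightarrow F[[X]],\qquad \tau(a):=\sum_\alpha\frac{\partial_z^\alpha a}{\alpha!}\,X^\alpha .
\]
It identifies $F[[X]]$ with the completion of $F\otimes_kK$ along the kernel of the multiplication map $F\otimes_kK\to F$, with $\tau(a)=1\otimes a$. The derivation $\partial\otimes1+1\otimes\partial$ preserves this kernel. So does $\rho\otimes\rho$, for each rotation $\rho$ preserving $K$. We denote the induced operators on $F[[X]]$ again by $\partial$ and $\rho$. They extend the given operators on the coefficient field $F$, preserve the ideal $(X)$, and commute with each other and with $\tau$.

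\begin{lem}\label{lem:coordinates}
There is $P\in\mathrm{GL}_m(F)$ such that, with $Z:=P^{-1}X$, the local ring $\cO:=\C[[x,Z]]\subset F[[X]]$ has the following properties.
\begin{enumerate}
\item $\tau(A)\subseteq\cO[1/x]$.
\item $\partial$ preserves $\cO$ and its maximal ideal.
\item Every rotation preserving $K$ restricts to an automorphism of $\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
The differential module $(X)/(X)^2$ over $F$ is isomorphic to its pullback by infinitely many rotations. Its finite set of exponential factors is stable under all of them, so it is $\{0\}$, and the module is regular singular. By \cite[Thm.~3.1]{PS03} there is an $F$-linear change of coordinates after which
\begin{equation}\label{eq:flow}
\partial Z=\Lambda Z+\sum_{|\alpha|\geq2}b_\alpha Z^\alpha,
\end{equation}
where $b_\alpha\in F^m$ and $\Lambda$ is a constant matrix whose eigenvalues have real part in $(-1,0]$.

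For fixed $a\in A_0$ the size of $\partial_z^\alpha a$ is $O(|\alpha|+1)$. Moreover $\partial X_i=\tau(\partial z_i)-\partial z_i$. So there is an integer $c\geq1$ such that $b_\alpha$, and the coefficient of $Z^\alpha$ in each $\tau(y_j)$, have $\ord\geq-c(|\alpha|+1)$. Put $\kappa:=3c$ and replace $Z$ by $x^{-\kappa}Z$. Then (1) holds. Equation \eqref{eq:flow} now has $b_\alpha\in\C[[x]]^m$, which gives (2), and the eigenvalues $\lambda_1,\dots,\lambda_m$ of $\Lambda$ now have real part in $(-\kappa-1,-\kappa]$.

For (3), write $\rho Z=\sum_{j\geq1}H_j$, where $H_j$ is a vector of forms of degree $j$ in $Z$ over $F$. We show by induction that $H_j$ has coefficients in $\C[[x]]$. Apply $\rho$ to \eqref{eq:flow} and compare terms of degree $j$. By the induction hypothesis,
\[
\Bigl(x\frac{\partial}{\partial x}+\sum_l(\Lambda Z)_l\frac{\partial}{\partial Z_l}-\Lambda\Bigr)H_j
\]
has coefficients in $\C[[x]]$. The operator in parentheses preserves the space of vectors $x^iH$, where $H$ is a vector of forms of degree $j$ over $\C$. Its eigenvalues on this space are $i+\alpha\cdot\lambda-\lambda_l$ with $|\alpha|=j$. For $i\leq-1$ their real parts are less than $-1-j\kappa+\kappa+1\leq0$. Hence $H_j$ contains no negative power of $x$. So $\rho\cO\subseteq\cO$, and equality holds because $\rho$ has finite order.
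\end{proof}

\subsection{Estimates for the valuation}

Let $w$ be the valuation on the fraction field of $\cO$ given by the order of vanishing at the maximal ideal, so that $w(x^iZ^\alpha)=i+|\alpha|$. On $\cO[1/x]$, the rotations preserve $w$ and $\partial$ does not decrease it. For $a\in K$ we write $w(a):=w(\tau a)$. Then $w=\ord$ on $k$. Setting $Z=0$ shows that
\begin{equation}\label{eq:ord-w}
\ord a\geq w(a)\qquad\text{for } a\in A.
\end{equation}
Since $\tau(\partial_ia)=\partial\tau(a)/\partial X_i$, we also have $w(\partial_ia)\geq w(a)-O(1)$ for $a\in A$.

\begin{lem}\label{lem:estimates}
Let $t\geq2$.
\begin{enumerate}
\item If $0\neq a\in A_0$ has size at most $t$, then $|w(a)|=O(t)$.
\item If $0\neq a\in A_{\leq t}$ has coordinate vector $c$, then $|w(a)-\ord c|\leq t^{O(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1).~The lower bound on $w(a)$ is clear. For the upper bound, first suppose that $a$ is a polynomial in $\C[x,z]$ of degree $O(t)$, and let $a^*(x,z)$ be its homogeneous part of highest degree in $z$. The part of $\tau(a)$ of highest degree in $Z$ is $a^*(x,PZ)$. The invertible substitution $P$ changes the least order of the coefficients of a form of degree $O(t)$ by $O(t)$. Hence $w(a)\leq O(t)$.

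In general, fix $0\neq q\in\C[x,z]$ whose product with each generator of $A_0$ is integral over $\C[x,z]$. The characteristic polynomial of $q^ta$ in the finite extension $\mathrm{Frac}(A_0)/\C(x,z)$ has coefficients in $\C[x,z]$ of degree $O(t)$. Its constant term is non-zero, and equals $aa'$ for some $a'\in A_0$ of size $O(t)$. So $w(a)=w(aa')-w(a')\leq O(t)$.

(2).~Let $\theta_1,\dots,\theta_\nu$ be the standard monomials of degree at most $t$, so that $a=\sum c_i\theta_i$ and $\nu\leq t^{O(1)}$. Clearly $w(a)\geq\ord c-O(t)$.

The $K$-span of the vectors $(\partial_z^\alpha\theta_i)_i$ with $|\alpha|\leq j$ increases strictly with $j$ until it equals $K^\nu$. Otherwise it would be a proper subspace stable under all the $\partial_i$. It would then be defined over their common constant field $k$, contradicting the independence of the $\theta_i$. So there is a generalized Wronskian $W=\det(\partial_z^{\alpha_l}\theta_i)\neq0$ with all $|\alpha_l|<\nu$. By Cramer's rule, $c_iW$ is a linear combination of the $\partial_z^{\alpha_l}a$ whose coefficients are cofactors. These cofactors and $W$ lie in $A_0$ and have size $t^{O(1)}$. By (1), $\ord c_i\geq w(a)-t^{O(1)}$.
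\end{proof}

In part (2) the coordinates are arbitrary elements of $k$. This is essential, since we shall have no control over the way in which a rotation of $u$ depends on $x$.

\section{Degrees of rotations and algebraicity}\label{sec:degrees}

The purpose of this section is to prove the following result.

\begin{thm}\label{thm:degrees}
Let $u$ be a tuple of differentially algebraic series and let $A$ be a model of $K=k\langle u\rangle$. Suppose that, for all $N$ in an infinite set $\cN$ of positive integers and all $\rho\in\mu_N$, the entries of $\rho u$ belong to $A_{\leq D_N}$, where $D_N\geq 2$ and $\log D_N=o(\log N)$. Then $K=k$.
\end{thm}

We argue by contradiction, and assume for the rest of the section that $K\neq k$. The hypothesis implies that $K$ is stable under $\mu_N$ for $N\in\cN$. So the constructions of Section~\ref{sec:neighborhoods} apply, and $K\cap\cE=k$ by Lemma~\ref{lem:pv}. Fix an integer $\beta\geq0$ such that every $\tau(z_i)$ lies in $x^{-\beta}\cO$. Let $J$ be the matrix with entries $J_{ij}:=\partial_j(\partial z_i)\in A_0$, and put $\nabla:=\partial-J$. Thus $\nabla g=0$ is the linearization of the differential system satisfied by $z$.

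We need two lemmas, which we state now and prove after deducing the theorem. The first imitates a derivation by a linear combination of rotations. The second says that an approximate solution of the linearized system that has small degree and is small at $Z=0$ is small for the valuation $w$.

\begin{lem}\label{lem:averaging}
Let $N\in\cN$ be large, and put $T:=\lfloor N^{1/(m+2)}\rfloor$. There exist a $\C$-linear derivation $\xi$ of $\cO$, preserving the ideal $(Z)$ and satisfying $\xi(x)=x$, and an element $\varepsilon$ of the group algebra $\C[\mu_N]$, such that
\[
w(\xi H-\varepsilon H)\geq T-\beta\qquad\text{for all } H\in x^{-\beta}\cO .
\]
\end{lem}

\begin{lem}\label{lem:approximate}
Let $D\geq2$ and $T$ be integers, and let $g\in(A_{\leq D})^m$. If $w(\nabla g)\geq T$ and $\ord g\geq T$, then $w(g)\geq T-D^{O(1)}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Let $N\in\cN$ be large, and take $T$, $\xi$, and $\varepsilon$ from Lemma~\ref{lem:averaging}. The $z_i$ are derivatives of entries of $u$. So there is $D=D_N+O(1)$ such that $A_{\leq D}$ contains $\partial z_i$ and $\rho z_i$ for all $i$ and all $\rho\in\mu_N$. Note that $T$ eventually exceeds any fixed power of $D$.

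We first show that $\xi$ is close to $\partial$. The derivation $\eta:=\partial-\xi$ of $\cO[1/x]$ kills $x$, so $\eta=\sum_l\eta(Z_l)\,\partial/\partial Z_l$. Put
\[
b:=\eta(\tau z)=P\,\eta(Z).
\]
This vector vanishes at $Z=0$. The chain rule gives $\eta(\tau a)=\sum_j\tau(\partial_ja)\,b_j$ for $a\in A$, and in particular $\eta\partial(\tau z)=\tau(J)\,b$. Since $\varepsilon$ commutes with $\partial$, we find that
\begin{equation}\label{eq:commutator}
\partial b-\tau(J)\,b=(\partial\eta-\eta\partial)(\tau z)=(\xi-\varepsilon)(\partial\tau z)-\partial(\xi-\varepsilon)(\tau z).
\end{equation}
The right-hand side has valuation at least $T-\beta$. Now consider
\[
g:=\partial z-\varepsilon z\in(A_{\leq D})^m .
\]
The difference $\tau g-b=(\xi-\varepsilon)(\tau z)$ has valuation at least $T-\beta$. By \eqref{eq:commutator} we get $w(\nabla g)\geq T-O(1)$, and by setting $Z=0$ we get $\ord g\geq T-\beta$. Lemma~\ref{lem:approximate} gives $w(g)\geq T-D^{O(1)}$. A bound of the same form follows for $b$, and hence for $\eta(Z)$. Therefore
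\[
w(\partial H-\varepsilon H)\geq T-D^{O(1)}\qquad\text{for all } H\in x^{-\beta}\cO .
\]

Both $\partial$ and $\varepsilon$ preserve $x^{-\beta}\cO$, and neither decreases $w$. Writing $\partial^l-\varepsilon^l=\sum_{i<l}\partial^i(\partial-\varepsilon)\varepsilon^{l-1-i}$, we obtain
\begin{equation}\label{eq:iterates}
w(\partial^lz_1-\varepsilon^lz_1)\geq T-D^{O(1)},\qquad\text{uniformly in } l\geq0 .
\end{equation}
Since $\varepsilon^l\in\C[\mu_N]$, the element $\varepsilon^lz_1$ belongs to $A_{\leq D}$ for every $l$.

Let $\nu:=\dim_kA_{\leq D}$ and $0\leq l\leq\nu$. Then $\partial^lz_1$ has size $D^{O(1)}$. Let $c$ be its coordinate on a standard monomial of degree greater than $D$. This is also a coordinate of $\partial^lz_1-\varepsilon^lz_1$, so $\ord c\geq T-D^{O(1)}$ by \eqref{eq:iterates} and Lemma~\ref{lem:estimates}(2). On the other hand, $c$ lies in $R$ and has size $D^{O(1)}$. If $c\neq0$, then $\ord c\leq D^{O(1)}$ by Lemma~\ref{lem:estimates}(1). For large $N$ we conclude that $c=0$.

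Thus $z_1,\partial z_1,\dots,\partial^\nu z_1$ all lie in $A_{\leq D}$, and so they are linearly dependent over $k$. Hence $z_1\in K\cap\cD=k$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:averaging}]
The finite group $\mu_N$ acts $\C$-linearly on the ideal $(Z)\subset\cO$. By averaging, we can choose generators $Y_1,\dots,Y_m$ of this ideal with $\rho_\zeta Y_l=\zeta^{a_l}Y_l$ for some integers $a_l$. Then $\cO=\C[[x,Y]]$. Put $a:=(1,a_1,\dots,a_m)$, and let
\[
\Sigma:=\bigl\{v\in\Z^{m+1}\ \big|\ \|v\|_\infty\leq T,\ a\cdot v\equiv0\bmod N\bigr\}.
\]
If $(1,0,\dots,0)$ were in the $\Q$-span of $\Sigma$, then by Cramer's rule some $(d,0,\dots,0)$ with $0<d\leq(m+1)!\,T^{m+1}$ would be in its $\Z$-span. Then $N$ would divide $d$, which is impossible for large $N$. So there is a vector $\omega=(1,\omega_1,\dots,\omega_m)\in\Q^{m+1}$ orthogonal to $\Sigma$. In the coordinates $(x,Y)$, set
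\[
\xi:=x\frac{\partial}{\partial x}+\sum_l\omega_lY_l\frac{\partial}{\partial Y_l}.
\]
Consider the monomials $x^iY^\alpha$ with $i\geq-\beta$ and $i+|\alpha|<T-\beta$. If $\mu_N$ acts on two of them by the same character, then their exponent vectors differ by an element of $\Sigma$, so $\xi$ multiplies both by the same scalar. Hence there is a linear combination $\varepsilon$ of the primitive idempotents of $\C[\mu_N]$ that agrees with $\xi$ on all these monomials. Both operators act diagonally on the remaining monomials of $x^{-\beta}\cO$, and those have valuation at least $T-\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approximate}]
Let $V:=(A_{\leq D})^m$ and $\nu:=\dim_kV$. We identify elements of $V$ with their coordinate vectors. If $c\in V$, then the coordinates of $\nabla c$ on monomials of degree at most $D$ are given by $\partial c-M_1c$, and its remaining coordinates by $M_2c$. Here $M_1$ and $M_2$ are matrices over $R$ whose dimensions, and the sizes of whose entries, are $D^{O(1)}$. Define
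\[
G_0:=M_2,\qquad G_{l+1}:=\partial G_l+G_lM_1 .
\]
For $l\leq\nu$ the entries of $G_l$ have size $D^{O(1)}$. For every $c$ we have
\begin{equation}\label{eq:prolongation}
G_{l+1}c=\partial(G_lc)-G_l(\partial c-M_1c).
\end{equation}

The $k$-span of the rows of $G_0,\dots,G_l$ is stationary as soon as it fails to increase. So the common kernel $V'$ of $G_0,\dots,G_\nu$ is killed by every $G_l$. If $c\in V'$, then $\nabla c=\partial c-M_1c$ lies in $V$, and by \eqref{eq:prolongation} it lies in $V'$. Hence $V'$ is contained in the space $\cS$ of Lemma~\ref{lem:finite-vectors}, which does not depend on $D$.

Now let $c$ be the coordinate vector of $g$. By Lemma~\ref{lem:estimates}(2), both $\partial c-M_1c$ and $M_2c$ have order at least $T-D^{O(1)}$. By \eqref{eq:prolongation}, a bound of the same form holds for all $G_lc$ with $l\leq\nu$. Choose a non-zero minor of maximal size in the matrix obtained by stacking $G_0,\dots,G_\nu$. Its order is at most $D^{O(1)}$, by Lemma~\ref{lem:estimates}(1). Correcting the coordinates of $g$ that correspond to the columns of this minor, we obtain by Cramer's rule an element $g'\in V'$ with
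\[
w(g-g')\geq T-D^{O(1)} .
\]
(If the stacked matrix is zero, take $g'=g$.) By \eqref{eq:ord-w} and the hypothesis on $\ord g$, we have $\ord g'\geq T-D^{O(1)}$.

Finally, fix once and for all a $k$-basis $(s_j)$ of $\cS$, and write $g'=\sum d_js_j$ with $d_j\in k$. By Lemma~\ref{lem:finite-vectors}, the matrix with columns $s_j$ has a left inverse over $K$. So $\ord d_j\geq\ord g'-O(1)$, and therefore $w(g')\geq\ord g'-O(1)$. The required bound on $w(g)$ follows.
\end{proof}

\section{A criterion for D-finiteness}\label{sec:criterion}

We now convert Theorem~\ref{thm:degrees} into a criterion whose hypothesis involves only linear relations, and then prove the Main Theorem.

\begin{thm}\label{thm:criterion}
Let $f$ be a tuple of differentially algebraic series. Suppose that, for all $N$ in an infinite set $\cN$ of positive integers and all $\rho\in\mu_N$, we have $e(\rho f|f)\leq e_N$, where $e_N\geq2$ and $\log e_N=o(\log N)$. Then every entry of $f$ is D-finite.
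\end{thm}

We keep these hypotheses in Sections~\ref{sec:minimal} and~\ref{sec:bounds}. Since $e(f|\rho f)=e(\rho^{-1}f|f)$, each $\rho f$ is commensurable with $f$.

\subsection{Minimal tuples}\label{sec:minimal}

The field $k\langle f\rangle$ need not be stable under rotations, because passing from $f$ to $\rho f$ may involve solving linear differential equations. We therefore replace it by a smaller field.

\begin{defn}\label{defn:minimal}
A tuple $u$ in $F$ is \emph{minimal} if it is commensurable with $f$ and, subject to this condition, the transcendence degree of $k\langle u\rangle$ over $k$ is as small as possible.
\end{defn}

\begin{prop}\label{prop:minimal}
All minimal tuples generate the same differential field $K$ over $k$. This field is stable under $\mu_N$ for $N\in\cN$, and $K\cap\cD=k$.
\end{prop}

\begin{proof}
Let $u$ and $u'$ be minimal. By Lemma~\ref{lem:defect}(4) there are non-zero operators $L_a$ with $L_a(u'_a)\in\cD+\sum_bk[\partial]u_b$. Multiply $L_a$ on the left by a non-zero operator that annihilates the summand in $\cD$. We may then assume that
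\[
u''_a:=L_a(u'_a)\in k\langle u\rangle\cap k\langle u'\rangle .
\]
By Lemma~\ref{lem:defect}(3), $u''$ is commensurable with $u'$. By minimality, both $k\langle u\rangle$ and $k\langle u'\rangle$ are algebraic over $k\langle u''\rangle$. So the algebraic closure $\Omega$ of $k\langle u\rangle$ in $F$ is the same for all minimal tuples. The groups $\mu_N$ permute the minimal tuples, and hence preserve $\Omega$. By Lemma~\ref{lem:pv}, $\Omega\cap\cD=k$.

Let $v_a$ be the trace of $u'_a$ from $k\langle u\rangle(u'_a)$ to $k\langle u\rangle$, divided by the degree of this extension. The trace commutes with $\partial$, so $L_a(v_a)=u''_a$. Hence $u'_a-v_a\in\Omega\cap\cD=k$, and $u'_a\in k\langle u\rangle$. By symmetry $k\langle u\rangle=k\langle u'\rangle$. The other assertions follow.
\end{proof}

\subsection{From defects to degrees}\label{sec:bounds}

Fix a minimal tuple $u$, and let $m$ be the transcendence degree of $K=k\langle u\rangle$ over $k$. We use the following result \cite[Thm.~6.1]{BLLM17}: \emph{if a finitely generated integral $\C$-algebra with a $\C$-linear derivation has infinitely many differential prime ideals of height one, then its fraction field contains a constant that is not in $\C$.}

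\begin{lem}\label{lem:good-model}
There is a model $A$ of $K$ with the following property: if $g\in K$ and $L(g)\in A$ for some $0\neq L\in k[\partial]$, then $g\in A$.
\end{lem}

\begin{proof}
Take any model $A=k[y]$, and invert an element so that it becomes normal. Choose a finitely generated $\partial$-stable $\C[x]$-algebra $R\subset k$ such that $R[y]$ is $\partial$-stable. The constants of $F$ are $\C$, so $R[y]$ has only finitely many differential primes of height one. Since $k$ is algebraic over $\mathrm{Frac}(R)$, a differential prime of height one of $A$ contracts to one of these. After inverting a non-zero element of their intersection, we may assume that $A$ has no differential prime of height one.

Suppose that $g\in K$ does not lie in $A$. By normality, $g$ has a pole along a prime $\mathfrak p$ of height one. As $\mathfrak p$ is not differential, the derivative of a uniformizer of $A_{\mathfrak p}$ is a unit. So each application of $\partial$ increases the order of the pole by exactly one. The leading coefficient of $L$ is a unit of $A$, and therefore $L(g)$ has a pole along $\mathfrak p$.
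\end{proof}

\begin{prop}\label{prop:degree-bound}
Suppose that $m\geq1$, and let $A=k[y_1,\dots,y_s]$ be as in Lemma~\ref{lem:good-model}. For $N\in\cN$ and $\rho\in\mu_N$, the entries of $\rho u$ lie in $A_{\leq D_N}$, where $D_N=O(e_N^{2m})$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:defect},
\[
e(\rho u|u)\leq e(u|f)+e(\rho f|f)+e(f|u)=O(e_N).
\]
So there are non-zero operators $L_a$ of order $O(e_N)$ such that $v_a:=L_a(\rho u_a)$ lies in $V_t(u)$, with $t=O(e_N)$. Since $v_a\in K$ and $K\cap\cD=k$, the element $v_a$ is a $k$-linear combination of $1$ and the $\partial^iu_b$ with $i\leq t$. In particular $v_a\in A$, and so $\rho u_a\in A$ by Lemma~\ref{lem:good-model}.

The tuple $v$ is commensurable with $f$ and lies in $K$, so it is minimal. By Proposition~\ref{prop:minimal} and \eqref{eq:generation}, the elements $\partial^iv_a$ with $i\leq m$ generate the field $K$ over $k$. Put $y':=\rho y$. The tuple of these elements can be written both as $\Psi(y)$ and as $\Psi'(y')$, where $\Psi$ and $\Psi'$ are polynomial maps over $k$ of degree $O(e_N)$.

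Let $\mathcal X$, $\mathcal X'$, and $\Gamma$ be the affine varieties over $k$ with generic points $y$, $y'$, and $(y,y')$. All three have dimension $m$, and $\deg\mathcal X'=\deg\mathcal X$. The variety $\Gamma$ is contained in the closed subset of $\mathcal X\times\mathcal X'$ defined by $\Psi=\Psi'$. Since $\Psi'$ maps $\mathcal X'$ birationally onto its image, this subset is contained, near the generic point of $\Gamma$, in the graph of a rational map on $\mathcal X$. So $\Gamma$ is one of its irreducible components. B\'ezout's inequality \cite[Prop.~2.3]{HS80} bounds the sum of the degrees of the components cut out on an affine variety $\mathcal Y$ by polynomials of degree at most $d$ by $d^{\dim\mathcal Y}\deg\mathcal Y$. Therefore
\[
\Delta:=\deg\Gamma=O(e_N^{2m}).
\]

It remains to pass from the degree of $\Gamma$ to the degree of $\rho u_a$ as a polynomial in $y$. Fix linear forms $\ell=(\ell_1,\dots,\ell_m)$ in $y$ such that $A$ is finite over $k[\ell]$, and fix a basis $\theta_1,\dots,\theta_d\in A$ of $K$ over $k(\ell)$. The minimal polynomial of $\rho u_a$ over $k(\ell)$ is monic with coefficients in $k[\ell]$. It defines the closure of a linear projection of $\Gamma$, because $\rho u_a$ is an entry of $y'$. So its total degree is at most $\Delta$. Its roots therefore have poles of order at most $\Delta$ at every extension of the degree valuation of $k(\ell)$. It follows that the polynomials $\Tr_{K/k(\ell)}(\theta_j\,\rho u_a)$ have degree at most $\Delta+O(1)$.

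The map $g\mapsto(\Tr(\theta_jg))_j$ embeds $A$ as a $k[\ell]$-submodule of $k[\ell]^d$. Fix a Gr\"obner basis of this submodule for an order refining the degree. Division expresses $\rho u_a$ as a combination of finitely many fixed elements of $A$, with coefficients in $k[\ell]$ of degree at most $\Delta+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $m\geq1$, then Proposition~\ref{prop:degree-bound} contradicts Theorem~\ref{thm:degrees}. So the entries of $u$ lie in $k$, and $V_t(u)=\cD$ for all $t$. Since $e(f|u)<\infty$, Lemma~\ref{lem:defect}(4) shows that the entries of $f$ are D-finite.
\end{proof}

\begin{cor}\label{cor:finite-span}
Let $f\in F$, and let $\mu$ be an infinite group of rotations. If the series $\rho f$ for $\rho\in\mu$ span a finite-dimensional space over $\C(x)$, then $f$ is rational or hypertranscendental.
\end{cor}

\begin{proof}
Suppose that $f$ is differentially algebraic, and let $g$ be a basis of the span. Then $e(\rho g|g)=0$ for all $\rho\in\mu$, and $\mu$ contains $\mu_N$ for infinitely many $N$. By Theorem~\ref{thm:criterion}, the entries of $g$ are D-finite. The field $\Omega:=\C(x,g)$ is $\mu$-stable, so it is a finite extension of $\C(x)$ by Lemma~\ref{lem:pv}. Its set of branch points in $\C^\times$ is finite and $\mu$-stable, hence empty. Thus $\Omega$ is generated by a root of $x$. As $\Omega\subset F$, we get $\Omega=\C(x)$.
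\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ is differentially algebraic.

(1).~Replacing $f$ by some $\sigma^jf$ and decreasing $r$, we may assume that $L_0\neq0$ and $L_r\neq0$. If $r=0$ there is nothing to prove. Otherwise put $g:=(f,\sigma f,\dots,\sigma^{r-1}f)$. By \eqref{eq:mixed} and Lemma~\ref{lem:defect}(3), there is an integer $c$ bounding both $e(g|\sigma g)$ and $e(\sigma g|g)$. By parts (1) and (2) of the same lemma, $e(g|\sigma^ng)$ and $e(\sigma^ng|g)$ are at most $cn$. Every $\rho\in\mu_{p^n}$ fixes $\sigma^ng$, and so
\[
e(\rho g|g)\leq e(\rho g|\rho\sigma^ng)+e(\sigma^ng|g)\leq2cn .
\]
Theorem~\ref{thm:criterion}, applied with $\cN=\{p^n\mid n\geq1\}$, shows that $f$ is D-finite.

(2).~We return to the original equation, and may assume that $r\geq1$. By (1), the $\C(x)$-span $V$ of $1$ and the $\partial^i\sigma^jf$, for $i\geq0$ and $0\leq j<r$, is finite-dimensional. The space $V^\sigma:=\C(x)\cdot\sigma V$ has the same dimension, because $\C(x)$ and $\C((x^p))$ are linearly disjoint over $\C(x^p)$. Both spaces are $\partial$-stable. If $L_0\in\C(x)^\times$, then \eqref{eq:mixed} gives $V\subseteq V^\sigma$. If $L_r\in\C(x)^\times$, it gives $V^\sigma\subseteq V$. In either case $V=V^\sigma$. So $V$ has a basis in $\C((x^{p^n}))$ for every $n$, and is stable under $\bigcup_n\mu_{p^n}$. By Corollary~\ref{cor:finite-span}, $f$ is rational.
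\end{proof}

\begin{rem}
The proof of part (1) applies without change when the operators $L_j$ have coefficients in the field $k$ of algebraic Laurent series.
\end{rem}

\section{Chains of Mahler systems and equations in several bases}\label{sec:applications}

Theorem~\ref{thm:criterion} makes no reference to $\sigma$. So it applies when the equation, or the base, changes from one scale to the next.

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Let $f$ be an entry of $\mathbf f_0$, and put $N_n:=p_0\cdots p_{n-1}$. Then $f$ lies in the $\C(x)$-span of the $r$ entries of $\mathbf f_n(x^{N_n})$, and this span is stable under $\mu_{N_n}$. Hence the series $\rho f$ for $\rho\in\mu_{N_n}$ span a space of dimension at most $r$. These spaces increase with $n$, so Corollary~\ref{cor:finite-span} applies to the group $\bigcup_n\mu_{N_n}$.
\end{proof}

The criterion can also be applied inductively, one prime at a time.

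\begin{prop}\label{prop:smooth}
Let $S$ be a finite set of primes, and let $\langle S\rangle$ be the multiplicative monoid that it generates. For each $n\in\langle S\rangle$ let $g_n\in x\C[[x]]$ be D-finite. Then
\[
f:=\sum_{n\in\langle S\rangle}g_n(x^n)
\]
is D-finite or hypertranscendental. If every $g_n$ is rational, then $f$ is rational or hypertranscendental.
\end{prop}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Suppose that $f$ is differentially algebraic. Let $q\in S$ and $S':=S\smallsetminus\{q\}$. For $\rho_\zeta\in\mu_{q^l}$ we have
\[
\rho_\zeta f-f=\sum_{n\in\langle S'\rangle}h_n(x^n),\qquad\text{where}\qquad h_n(x):=\sum_{j<l}\Bigl(g_{q^jn}\bigl(\zeta^{q^jn}x^{q^j}\bigr)-g_{q^jn}\bigl(x^{q^j}\bigr)\Bigr).
\]
Each $h_n$ is D-finite and $\rho_\zeta f-f$ is differentially algebraic. By induction $\rho_\zeta f-f$ is D-finite. So $e(\rho_\zeta f|f)=0$, and $f$ is D-finite by Theorem~\ref{thm:criterion}. If the $g_n$ are rational, then $\rho_\zeta f-f$ is rational by induction, and Corollary~\ref{cor:finite-span} applies.
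\end{proof}

\begin{thm}\label{thm:bases}
Let $L_1,\dots,L_r\in\C[\partial]$ with $L_1\neq0$, and let $h\in F$ be D-finite. Every $f\in F$ satisfying
\begin{equation}\label{eq:bases}
L_1\bigl(f(x)\bigr)+L_2\bigl(f(x^2)\bigr)+L_3\bigl(f(x^3)\bigr)+\dots+L_r\bigl(f(x^r)\bigr)=h
\end{equation}
is D-finite or hypertranscendental. If the $L_n$ are scalars and $h$ is rational, then $f$ is rational or hypertranscendental.
\end{thm}

\begin{proof}
Write $\sigma_n(g):=g(x^n)$. Choose an integer $M\geq1$ larger than every integer root of the polynomial $L_1$. After subtracting a Laurent polynomial from $f$, and changing $h$ accordingly, we may assume that $f$ and $h$ lie in $x^M\C[[x]]$. On this space every operator $L_1(n\partial)$ with $n\geq1$ is invertible, and its inverse preserves D-finiteness. Equation \eqref{eq:bases} gives the $x$-adically convergent expansion
\[
f=\sum_{j\geq0}\Bigl(-L_1^{-1}\sum_{n=2}^rL_n\sigma_n\Bigr)^jL_1^{-1}h .
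\]
Move every $\sigma_n$ to the left by means of $L(\partial)\sigma_n=\sigma_nL(n\partial)$. Each composite substitution arises from only finitely many terms. So $f$ has the form treated in Proposition~\ref{prop:smooth}, with $S$ the set of primes not exceeding $r$.
\end{proof}

\begin{rem}
We do not know whether the first assertion of Theorem~\ref{thm:bases} remains true for arbitrary $L_n\in\C(x)[\partial]$. Theorem~\ref{thm:main} is the case in which $L_n=0$ unless $n$ is a power of one integer. In general, we have no bound on the defects that would allow us to apply Theorem~\ref{thm:criterion}.
\end{rem}

\section{Examples}\label{sec:examples}

Examples~\ref{eg:recurrence} and~\ref{eg:derivative} illustrate the two cases of Theorem~\ref{thm:main}(2), and Example~\ref{eg:products} illustrates Theorem~\ref{thm:chains}. Example~\ref{eg:sharp} shows the limits of Theorem~\ref{thm:main}(1).

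\begin{eg}\label{eg:recurrence}
Let $a_0=1$ and $a_n=a_{n-1}+na_{\lfloor n/2\rfloor}$ for $n\geq1$. The generating series $f=1+2x+6x^2+12x^3+36x^4+66x^5+\cdots$ satisfies
\[
(1-x)f(x)-\partial\bigl((1+x)f(x^2)\bigr)=1 .
\]
The sequence is increasing, so $na_{\lfloor n/2\rfloor}\leq a_n\leq1+n^2a_{\lfloor n/2\rfloor}$. Hence $\log a_n$ has order of magnitude $(\log n)^2$, and $f$ is not rational. By Theorem~\ref{thm:main}(2), $f$ is hypertranscendental.
\end{eg}

\begin{eg}\label{eg:derivative}
The equation $f'(x)=f(x)+f(x^2)$ has a unique power series solution with $f(0)=1$, namely
\[
f=1+2x+x^2+x^3+\tfrac14x^4+\tfrac14x^5+\cdots .
\]
Suppose that $f$ is rational, with $n$ distinct poles in $\C^\times$. Then $f'-f$ has $n$ such poles and $f(x^2)$ has $2n$. So $n=0$ and $f$ is a polynomial. Comparing degrees shows that $f$ is constant, which is false. By Theorem~\ref{thm:main}(2), $f$ is hypertranscendental.
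\end{eg}

\begin{eg}\label{eg:products}
Let $(c_n)_{n\geq0}$ be any sequence in $\C^\times$, and put $f_n:=\prod_{j\geq0}(1+c_{n+j}x^{2^j})$. Then $f_n(x)=(1+c_nx)f_{n+1}(x^2)$. Suppose that $f_0$ is rational, so that every $f_n$ is rational. The numbers $\alpha_n$ of zeros and $\beta_n$ of poles of $f_n$ in $\C^\times$, counted with multiplicity, satisfy $2\alpha_{n+1}\leq\alpha_n$ and $2\beta_{n+1}\leq\beta_n+1$. For large $n$ it follows that $f_n=1/(1-c_nx)$ and $c_{n+1}=c_n^2$. Conversely, this last condition makes $f_0$ rational. By Theorem~\ref{thm:chains}, the product
\[
\prod_{n\geq0}\bigl(1+c_nx^{2^n}\bigr)
\]
is hypertranscendental unless $c_{n+1}=c_n^2$ for all large $n$.
\end{eg}

\begin{eg}\label{eg:sharp}
Let $p=2$. The transcendental D-finite series $f=\exp(x)+\exp(x^2)$ satisfies
\[
(2x^2-4x^4)(\partial-x)(f)=(2x^2-x)(\partial-4x^4)(\sigma f).
\]
So the D-finite alternative in Theorem~\ref{thm:main}(1) does occur, even when $h=0$ and no term of the equation vanishes.

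Nor can one allow rotations to appear in \eqref{eq:mixed}. Jacobi's series $\vartheta=\sum_{n\in\Z}x^{n^2}$ is differentially algebraic and is not D-finite, yet $\vartheta(x)+\vartheta(-x)=2\vartheta(x^4)$.
\end{eg}

\end{document}
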